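# Binary mixture of hard disks at high pressure: Strong and weak cages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gap in the uncaging times of isostatic cages has been observed numerically in a mixture of hard disks with radii 1 and 1.4. I prove that such a gap exists at high pressure $P$, for Newtonian dynamics, at every composition and in the thermodynamic limit. Its origin is the value of the rigidity determinant at close packing. Cages for which this value is nonzero survive for a time at least of order $P$. If the determinant vanishes there and changes sign at leading order, a finite fraction of the cages uncage in a time of order $1/P$. The ratio of the two times therefore grows at least as $P^2$. Both kinds occur for every possible number of caged disks. I also prove that the self-intermediate scattering function stays near one for $t\ll P^{1/3}$, and that strong cages persist out of equilibrium.

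## I. Introduction

A particle in a dense assembly collides many times with the same neighbors before the arrangement changes. In simulations and in colloids, this cage effect appears as a pause between a fast and a slow relaxation [1,2]. Sirono [3] proposed to measure it on the cages themselves. A cage is a minimal isostatic framework of disks, and it uncages when the determinant of its rigidity matrix changes sign. In a simulation of 1024 disks with radii 1 and 1.4 at packing fraction 0.8, cages of one disk lasted $1.8\times10^3$ times longer than cages of three. The two-step relaxation was attributed to this gap.

Cage breaking has since been analyzed in small systems. Hunter and Weeks computed the entropic barrier for three confined disks [4]. Barnett-Jones *et al.* applied transition state theory to two and five disks, and gave a heuristic extension to large systems [5]. Large binary mixtures have been studied by simulation [6,7]. The closest rigorous results concern statics. Gaál proved orientational order near close packing for equal disks constrained to the topology of a lattice [8]. Blind showed that disks with radius ratio above $0.743$ cannot exceed the hexagonal density [9], and Fernique extended this by computer, for two sizes, to ratios from $0.6468$ upward [10]. I know of no earlier proof that cages in an unconstrained hard-disk system outlive the collision time by a diverging factor, uniformly in the system size.

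I give such a proof for the mixture and the dynamics of Ref. [3]. Cages are classified as weak or strong by their determinant at close packing, and their uncaging times satisfy

$$
c/P\le\tau_{\rm weak}\le C/P,\qquad \tau_{\rm strong}\ge cP .
$$

The constants depend neither on the number of disks nor on the composition. No lattice structure is assumed. The result concerns high pressure, and does not cover the particular state simulated in Ref. [3].

Section II classifies the cages, and Section III defines the observables. Section IV contains the geometric and statistical estimates. The theorems are proved in Section V, and their scope is discussed in Section VI.

## II. Locally rigid framework

There are $N$ disks with centers $x_i$ and radii $R_i\in\{1,1.4\}$, in any proportion, on a square torus of area $A$. Write $d_{ij}$ for the distance between two centers and $g_{ij}=d_{ij}-R_i-R_j\ge0$ for the gap. Two disks are joined by a *bond* if $d_{ij}\le1.5(R_i+R_j)$. This is the criterion for an unbroken bond in Ref. [3].

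Take $n$ *caged* disks and $2n$ bonds, each with at least one caged end. The remaining ends are the *caging* disks. The rigidity matrix has one row per bond and two columns per caged disk. The row of bond $ij$ contains $x_i-x_j$ in the columns of $i$, and $x_j-x_i$ in those of $j$ if $j$ is caged. Normalizing the rows, as in Ref. [3], would not change the sign of the determinant $D$. In the present form $D$ is a homogeneous polynomial of degree $2n$, invariant under rigid motions [11].

The framework is an *$n$-cage* if two conditions hold:

- $D$ is not the zero polynomial.
- Any $k$ caged disks with $0<k<n$ have fewer than $2k$ bonds among themselves and to the caging disks.

These are the locally rigid frameworks of Ref. [3], known in kinematics as Assur graphs [12]. There are none with $n=2$. The caged disks are connected by bonds, so each disk belongs to a number of $n$-cages bounded in terms of $n$.

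A *pattern* is an $n$-cage drawn on the triangular lattice with nearest-neighbor bonds. There are finitely many for each $n$, up to lattice motions. A cage *has pattern* $G$ if its disks have one radius $R$ and lie within a small tolerance of a copy of $G$ with bond length $2R$. The tolerance depends only on $n$. It is small enough to distinguish the patterns, and to keep $D\neq0$ whenever $D(G)\ne0$.

Expand $D$ about $G$ in the displacements of all its disks, and let $D_*$ be the first nonzero homogeneous term. I call $G$ **strong** if $D(G)\ne0$, and **weak** if $D_*$ takes both signs. In particular, a simple zero of $D$ is weak.

**Proposition.** *Strong and weak patterns both exist for $n=1$ and for every $n\ge3$.*

*Proof.* For $n=1$, $D$ is the cross product of the two bonds. Angles of $60^\circ$ and $120^\circ$ are strong, and $180^\circ$ is weak.

For $n\ge3$, take a straight strip of $n-2$ lattice triangles. It is convex and has a $60^\circ$ tip at each end. Cage its $n$ vertices. As bonds, use the boundary edges $b_m=x_{m+1}-x_m$ and one leg $a_m$ from each vertex to a site outside the strip. Any $k<n$ vertices then have at most $2k-1$ bonds.

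Resolve the two columns of vertex $m$ along $a_m$ and perpendicular to it. Eliminating the leg rows leaves a cyclic bidiagonal matrix, and

$$
\pm D=\prod_m(a_m\times b_m)-\prod_m(a_m\times b_{m-1}).
$$

Every vertex admits a leg parallel to neither adjacent edge. Choose such legs, except that $a_p=-b_p$ at one tip $p$. Only the first product vanishes, so the pattern is strong.

Now also set $a_q=b_{q-1}$ at the other tip $q$. Each product has exactly one vanishing factor, and the two tips have different caging sites. Moving the caging disk of $p$ across its leg changes the first product at first order and leaves the second at zero. This pattern is weak. ∎

## III. Caging parameter

The masses and $k_BT$ are set to one. The initial state is drawn from the constant-pressure ensemble. Nonoverlapping configurations have weight $e^{-PA}\,dA\,dx_1\cdots dx_N$, and the velocities are independent standard Gaussians. The disks then fly freely and collide elastically at fixed $A$. This flow preserves the ensemble, whose average is written $\langle\cdot\rangle$.

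A cage present at time zero is *broken* once one of its bonds is lost. It is *uncaged* if $D$ changes sign before that. Let $\Sigma_G$ count the initial cages with pattern $G$, and let $\Pi_G(t)$ count those uncaged by time $t$. Following Ref. [3], define

$$
\chi_G(t)=1-\frac{\langle\Pi_G(t)\rangle}{\langle\Sigma_G\rangle}.
$$

The same formula applied to all $n$-cages defines $\chi_n(t)$. The self-intermediate scattering function is

$$
F_q(t)=\frac1N\sum_i\big\langle\cos q\cdot[x_i(t)-x_i(0)]\big\rangle .
$$

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They may depend on $n$, but not on $N$, $P$, $t$ or the composition. Equilibrium statements assume

$$
P\ge P_0,\qquad N\ge P^2, \tag{1}
$$

where $P_0$ is such a constant. The limit $N\to\infty$ at fixed $P$ is therefore included.

## IV. Analytical methods

### A. Excess area

Define the excess area per disk by

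$$
N\varepsilon=A-2\sqrt3\sum_iR_i^2 .
$$

It vanishes at the hexagonal packing fraction $\pi/\sqrt{12}$.

Consider the power diagram of the periodic packing [13]. Each disk lies in its own convex cell. The dual triangulation has $2N$ triangles per period, with degenerate faces subdivided arbitrarily. Let $g(T)$ be the sum of the three gaps of a triangle $T$. Let $N_{\rm mix}$ count the triangles that contain both sizes.

**Lemma 1.** *Every packing satisfies $N_{\rm mix}+\sum_Tg(T)\le CN\varepsilon$.*

The inequality $\varepsilon\ge0$ follows from Ref. [10]. The dynamics requires the linear control stated here, which I prove by hand. The device of charging area to angle defects at vertices comes from the work of Heppes and of Bédaride and Fernique [14].

*Proof. Step 1: a sum over triangles.* The side of cell $i$ facing $j$ is at distance

$$
h_{ij}=R_i+\frac{g_{ij}(g_{ij}+2R_j)}{2d_{ij}}
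$$

from $x_i$. Since the radii are at least one, $R_ih_{ij}\ge R_i^2+g_{ij}/2$.

Let $\theta_i$ be the angle at $i$ of a triangle $ijk$, and put $z_i=\tan(\theta_i/2)$. The perimeter of cell $i$ is the sum of $(h_{ij}+h_{ik})z_i$ over the triangles at $i$. Its area is at least $R_i/2$ times its perimeter. Hence

$$
A\ge\sum_T\Big[\sum_{i\in T}R_i^2z_i+\frac14\sum_{ij\subset T}g_{ij}(z_i+z_j)\Big].
$$

Compare $T$ with the *tight* triangle formed by three mutually tangent disks of the same sizes. Denote its angles by $\theta_i^0$, its inradius by $\rho$, and its uncovered area by $w(T)$. Then $R_iz_i^0=\rho$, and its total area is $\sum R_i^2z_i^0$. Put $\Delta_i=\theta_i-\theta_i^0$. By convexity of the tangent,

$$
B_i=R_i^2(z_i-z_i^0)-\tfrac12(R_i^2+\rho^2)\Delta_i\ge0 .
$$

The $\Delta_i$ sum to zero in each triangle, and the $\theta_i$ sum to $2\pi$ around each disk. Therefore

$$
A-\pi\sum_iR_i^2\ge\sum_T[w(T)+U(T)],\qquad
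U=\sum_{i\in T}B_i+\frac14\sum_{ij\subset T}g_{ij}(z_i+z_j). \tag{2}
$$

Write s for small, l for large, and $w_0=\sqrt3-\pi/2$. The four tight triangles are all acute:

| Type | Angle at s | Angle at l | $w-w_0$ |
|---|---|---|---|
| sss | $\pi/3$ | – | $0$ |
| ssl | $1.14102$ | $2\arcsin\frac5{12}=0.85955$ | $0.03711$ |
| sll | $2\arcsin\frac7{12}=1.24565$ | $0.94797$ | $0.08700$ |
| lll | – | $\pi/3$ | $0.96\,w_0$ |

*Step 2: the cost of deformation.* I claim that, whenever $\Delta_k>0$,

$$
B_k+\tfrac14g_{ij}(z_i+z_j)\ge0.19\,\Delta_k. \tag{3}
$$

Taylor's formula and the table give

$$
B_k\ge\tfrac14R_k^2z_k^0\big[1+(z_k^0)^2\big]\Delta_k^2\ge0.19\,\Delta_k^2 .
$$

This settles the case $\Delta_k\ge1$.

Suppose $\Delta_k<1$, and let $a,b\ge2$ be the tight side lengths at $k$. Put $\ell(\theta)^2=a^2+b^2-2ab\cos\theta$. For $\theta\ge\theta_k^0$ we have $a\ge b\cos\theta$ and $b\ge a\cos\theta$. Lengthening the two sides at $k$ can then only lengthen the third, so $d_{ij}\ge\ell(\theta_k)$.

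The derivative $\ell'(\theta)$ is the altitude from $k$, which is at least $2\cos(\theta/2)$. Thus $g_{ij}\ge2\Delta_k\cos(\theta_k/2)$. By convexity, $z_i+z_j\ge2\tan[(\pi-\theta_k)/4]$. Multiplying, and using $\sin(\theta_k^0/2)\le7/12$, gives

$$
\tfrac14g_{ij}(z_i+z_j)\ge\Delta_k\big[1-\sin(\theta_k/2)\big]\ge\Delta_k\big(\tfrac5{12}-0.41\Delta_k\big).
$$

Adding the bound on $B_k$ proves (3). Summing (3) over the corners with $\Delta_k>0$ gives

$$
U\ge0.095\sum_{i\in T}|\Delta_i|. \tag{4}
$$

Next let $\theta_k$ be the largest angle. Since $z_k\ge1/\sqrt3$, we have $g_{ik}+g_{jk}\le7U$. If $\theta_k\le2\pi/3$, then $z_i+z_j>1/2$ and $g_{ij}\le8U$. Otherwise (3) gives $U>0.15$, while $g_{ij}\le g_{ik}+g_{jk}+2.8$. In both cases

$$
g(T)\le33\,U(T). \tag{5}
$$

*Step 3: the balance at each disk.* Let $\Theta_i$ be the sum of the tight angles around $i$, and let $N_{\rm l}$ be the number of large disks. Put $\beta=0.32w_0=0.05160$. Apply (4) to nine tenths of $U$ in (2), and use $2\sqrt3=\pi+2w_0$. This yields

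$$
N\varepsilon\ge\sum_T(w-w_0)-6\beta N_{\rm l}+0.085\sum_i|\Theta_i-2\pi|+0.1\sum_TU. \tag{6}
$$

Share $w-w_0$ equally among the large corners of each triangle. An lll corner receives $\beta$, and an sll corner receives $0.0435>\beta-0.00811$.

All tight angles at a small disk lie in $[\pi/3,2\pi/5]$, and the ssl angle is more than $0.0938$ from both ends. Whether its degree is at least six or at most five, a small disk therefore has $|\Theta_i-2\pi|\ge0.0938$ times its number of ssl triangles. Transfer these contributions in (6) to the large corners of those triangles. Each such corner now holds at least

$$
0.0371+2(0.085)(0.0938)>\beta+0.001 .
$$

Consider a large disk with $k$ corners, $m$ of them of type sll. The number $m$ is even, because it counts the changes of size around the disk.

- If $k\le6$, then $2\pi-\Theta_i\ge(6-k)\pi/3+0.099m$. After multiplication by $0.085$, this supplies $\beta$ for each missing corner and more than $0.00841$ for each sll corner.
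- If $k=7$, then $m\le6$. The corners hold at least $6(0.0435)+\beta>6\beta+0.0021$.
- If $k\ge8$, the corners hold at least $0.0435k>6\beta+0.0003k$.

In every case the disk receives at least $6\beta$, plus $0.0003$ for each mixed triangle at it. Hence $N\varepsilon\ge0.0003N_{\rm mix}+0.1\sum_TU$, and (5) completes the proof. ∎

### B. Ordered patches

The *ring* of disk $i$ consists of the six nearest disks of the same radius. Fix a small constant $\delta_0$. Let $e_i$ be the largest gap between $i$ and its ring, capped at $\delta_0$. If fewer than six such disks exist, set $e_i=\delta_0$. Call $i$ *ordered* if $e_i<\delta_0$.

The ring of an ordered disk subtends six consecutive angles. Each is at least $\pi/3-Ce_i$, and they sum to $2\pi$. The ring is thus within $Ce_i$ of a regular hexagon, which leaves no room for a seventh disk of that radius within distance $3R_i$. Consequently, a ring cannot change while its center stays ordered.

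If all triangles at $i$ are unmixed with $g(T)<\delta_0$, there are exactly six of them, and $e_i\le\max g(T)$. Lemma 1 therefore implies

$$
\sum_ie_i\le CN\varepsilon. \tag{7}
$$

Let $H_L(i)$ be the set of disks reached from $i$ in at most $L$ steps, each step going from a disk to a member of its ring. Put $S_L(i)=\sum_{j\in H_L(i)}e_j$.

**Lemma 2.** *There are absolute constants $C$ and $\delta_1<\delta_0$ with the following property. Suppose $LS_L(i)\le\delta_1$ and the side of the torus exceeds $10L$. Take the triangular lattice of spacing $2R_i$ with origin $x_i$ and an axis through any chosen ring member. Then $H_L(i)$ corresponds one-to-one to the $3L^2+3L+1$ sites within $L$ steps of the origin. Each disk is within $CLS_L(i)$ of its site, and no other disk has its center in this hexagonal patch.*

*Proof.* Copy a self-avoiding lattice walk of length at most $L$ onto the disks, making the same turns in their rings. Passing through disk $j$ adds at most $Ce_j$ to the error in direction, and the next step has a length error of at most $e_j$. If the disks visited so far are distinct, the position error after $k$ steps is at most $CkS_L(i)$.

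For small $\delta_1$ this error is below $0.1$. Different sites then give different disks, so the estimate holds for all $k\le L$ by induction. Centers are at least 2 apart, so two walks to the same site end at the same disk. This gives the correspondence.

Every point of the patch is within $2R_i/\sqrt3+0.1<R_i+1$ of one of these centers. No further disk fits there. ∎

Let $S_L^*(i)$ be the sum of $e_j$ over all disks within distance $3L$ of $x_i$. If $LS_L^*(i)\le\delta_1$, these disks are ordered and include $H_L(i)$, so $S_L(i)\le S_L^*(i)$. By (7),

$$
\sum_iS_L^*(i)\le CL^2N\varepsilon. \tag{8}
$$

### C. Equilibrium estimates

Let $p_i(h)$ be the probability that shifting disk $i$ by $h>0$, in a given coordinate direction, creates an overlap.

**Lemma 3.** *Under (1):*

*(a) $c/P\le\langle\varepsilon\rangle\le C/P$;*

*(b) $\sum_ip_i(h)\le CPNh$;*

*(c) the mean number of disks that have a gap smaller than $h$ is at most $CPNh$.*

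Part (a) is the order of magnitude predicted by free-volume theory [15].

*Proof.* (a) Let $Z(A)$ be the volume of the allowed configurations. The number of rooted maps on the torus grows exponentially with the number of edges [16]. There are thus at most $C^NN!$ labeled triangulations with $N$ vertices.

Fix one of them. List its triangles so that each after the first shares an edge with an earlier one, and order the disks by first appearance. Every disk $k$ after the third completes its own triangle $T_k$, whose other two corners are earlier disks.

Place a tight triangle at the first of those corners, along the shortest segment to the second, on the appropriate side. Let $y_k$ be the displacement of $x_k$ from its third vertex. Then $|y_k|\le Cg(T_k)$. For $g\le1$ this holds because a nondegenerate triangle depends smoothly on its sides. For $g>1$, both points are within $2.8+g$ of the first corner.

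The substitution $x_k\mapsto y_k$ is triangular and preserves volume. By Lemma 1, $\sum|y_k|\le CN\varepsilon$. This region of $\mathbb R^{2N-6}$ has volume $(2\pi)^{N-3}(CN\varepsilon)^{2N-6}/(2N-6)!$, so

$$
Z(A)\le C^NN!\,A^3\varepsilon^{2N-6}.
$$

For a lower bound, place the two species in two strips of triangular lattice with spacings $2R(1+1/P)$. The boundaries waste an area $C\sqrt N\le CN/P$. The arrangement therefore fits when $K\le P\varepsilon\le K+1$, for a large constant $K$. Each disk can move within $1/P$ of its site, and disks of equal size can be permuted. Hence $Z(A)\ge N!\,(c/P^2)^N$ in this range.

The probability density of $y=P\varepsilon$ is proportional to $e^{-Ny}Z(A)$. By the two bounds, it is at most $C^N(1+y)^3y^{2N-6}e^{-Ny}$. Integrating over small and large $y$ gives (a), and also $\langle A\rangle\le CN$.

(b) Rescale all lengths by $\lambda>1$. The probability that every pair has $d_{ij}\ge\lambda(R_i+R_j)$ is

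$$
\lambda^{2N+2}\big\langle e^{-P(\lambda^2-1)A}\big\rangle\ge1-P(\lambda^2-1)\langle A\rangle .
$$

Take $\lambda=1+h/2$, and let $h\to0$ at fixed $N$ and $P$. Some gap is smaller than $h$ with probability at most $P\langle A\rangle h+O(h^2)$, and two gaps are that small with probability $O(h^2)$. Thus $\sum_ip_i(h)\le2P\langle A\rangle h+O(h^2)$.

Now divide an arbitrary shift into $m$ equal steps. If it creates an overlap, some step leads from an allowed configuration to a forbidden one. Translation invariance of Lebesgue measure gives $p_i(h)\le m\,p_i(h/m)$. Letting $m\to\infty$ proves (b).

(c) If a disk has a gap smaller than $h\le0.1$, a shift by $2h$ in one of the four coordinate directions creates an overlap. So (b) applies. For larger $h$ the claim is trivial. ∎

Fix $0<\delta\le\delta_0$. Call disk $j$ *quiet* if $e_j<\delta$ throughout the time interval $[0,t]$.

**Lemma 4.** *In equilibrium, the mean number of disks that are not quiet is at most $C_\delta N(1+t)/P$. For any piecewise smooth motion without overlap, with root-mean-square speed at most $v$, their number is at most $C_\delta N(\varepsilon+vt\sqrt\varepsilon)$.*

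*Proof.* Let $j'$ be the farthest ring member of $j$, so that $|\dot e_j|\le|v_j|+|v_{j'}|$ almost everywhere in time. A disk that is not quiet either starts with $e_j\ge\delta/2$ or crosses the interval $(\delta/2,\delta)$. The number of such disks is at most

$$
\frac2\delta\sum_je_j(0)+\frac2\delta\int_0^t\sum_{j:\ \delta/2<e_j<\delta}\big(|v_j|+|v_{j'}|\big)\,ds .
$$

By (7), the last sum has at most $CN\varepsilon/\delta$ terms at each time. In equilibrium, the velocities at that time are independent of the positions, and Lemma 3(a) gives the first bound. Each disk occurs as $j'$ a bounded number of times, so the Cauchy–Schwarz inequality gives the second. ∎

### D. Opening a patch

To prove that weak cages do uncage, one needs room to move their disks. Fix $L\ge7$ and $M\ge2$. For a pair $(i,i')$, take the triangular lattice of spacing $2R_i(1+M/P)$ with origin $x_i$ and an axis through $x_{i'}$. Call the pair *open* if every site within $L$ steps of the origin has a disk of radius $R_i$ within distance $M/P$, with $i'$ at the first site on that axis.

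**Lemma 5.** *For each fixed $L$ there is an $M$ such that the mean number of open pairs is at least $cN$. Here $c$ and $P_0$ depend on $L$.*

The proof deforms each configuration by an amount adapted to its gaps. This idea is related to Richthammer's generalized translations [17].

*Proof.* Choose $i$ uniformly at random, and measure the distance $r$ from $x_i$. By (8) and Lemma 3(a), $S_L^*(i)\le K/P$ with probability at least $3/4$, for some constant $K$. Lemma 2 then puts the patch within $K'/P$ of a close-packed lattice. Set $M=\max(2,2K')$ and $r_0=3L$. Dilating the region $r\le r_0$ by $1+M/P$ would produce an open pair. It remains to absorb the displacement $Mr_0/P$ farther out.

For an integer $k\ge r_0$, call the annulus $k\le r\le k+1$ *loose* if no disk in $k-3\le r\le k+4$ has a gap smaller than $3\eta/(kP)$. A given disk lies in this shell for at most $Ck$ choices of $i$. By Lemma 3(c), the annulus fails to be loose with probability at most $C\eta$. Fix $\eta$ so that this is at most $1/8$.

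Since the harmonic series diverges, there is a constant $J$ with $\frac\eta2\sum_{r_0\le k<J}1/k\ge Mr_0$. By Markov's inequality, with probability at least $3/4$ the loose annuli carry at least half of this sum.

When both events occur, move every disk radially outward by a continuous amount $u(r)$, defined as follows:

- For $r\le r_0$, $u=Mr/P$.
- On a loose annulus $k<J$, $u$ has slope $-\gamma/(kP)$. On the other annuli it is constant.
- The constant $\gamma\le\eta$ is chosen so that $u=0$ for $r\ge J$.

The gradient of this displacement is symmetric, with eigenvalues $u'$ and $u/r\ge0$. A distance $d$ therefore shrinks by at most $d$ times the largest value of $-u'$ on the joining segment. If $d\le3$ and the segment meets a loose annulus, the definition of looseness prevents an overlap. If $d>3$, the distance stays above $2.8$ for large $P$. The new configuration is thus allowed, and $i$ belongs to an open pair.

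For a given set of loose annuli, the map on configurations is injective. It moves at most $CJ^2$ disks, so its Jacobian is at least $(1-\eta/P)^{CJ^2}\ge1/2$. There are at most $2^J$ such sets, and the two events occur together with probability at least $1/2$. Hence $i$ belongs to an open pair with probability at least $2^{-J-2}$. ∎

## V. Results

### A. Two-step relaxation

**Theorem 1.** *Fix $n=1$ or $n\ge3$, and assume (1). The following hold for all $t\ge0$.*

*(a) Every pattern $G$ has $cN\le\langle\Sigma_G\rangle\le CN$. The mean number of $n$-cages without a pattern is at most $CN/P$. The mean number broken by time $t$ is at most $CN(1+t)/P$.*

*(b) If $G$ is strong, then*

$$
1-\chi_G(t)\le C\,\frac{1+t}{P}.
$$

*(c) If $G$ is weak, then*

$$
c\min(Pt,1)\le1-\chi_G(t)\le CPt .
$$

*Proof of (a) and (b).* Take $L=n+3$. Choose $\delta$ so small that, if $e_j<\delta$ on $H_L(i)$, Lemma 2 applies with an error below the pattern tolerance. Call $i$ *calm* if all disks initially within distance $3L$ of it are quiet. By Lemma 4, the mean number of disks that are not calm is at most $CN(1+t)/P$.

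For a calm disk, the rings in $H_L(i)$ do not change during $[0,t]$. At every instant, the same disks are therefore close to the same sites of a lattice, which may translate and rotate. Second neighbors are at a distance near $2\sqrt3R_i>3R_i$, and no foreign disk lies in the patch. Within $n$ steps of $i$, the bonds are thus exactly the lattice edges.

It follows that the $n$-cages in which $i$ is caged are exactly the lattice ones. None of them breaks, and the strong ones keep $D\ne0$. Each remaining disk belongs to a bounded number of cages. This proves the statements on breaking and uncaging. Taking $t=0$ gives the other claims in (a).

*Proof of the upper bound in (c).* Count all passages through $D=0$ by $n$-cages whose bonds are present at that instant. By the stationary flux formula, their mean number in time $t$ is $t\sqrt{2/\pi}$ times the area of these hypersurfaces, weighted by the configurational probability density. This area is at most the sum of its projections along the $2N$ coordinate axes, counted with multiplicity.

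Freeze $A$ and all coordinates except one coordinate of disk $j$. Its allowed values form intervals. An interval of length $\ell$ meets at most $C(1+\ell)$ cages involving $j$. For almost every frozen configuration, each of these cages contributes at most $2n$ zeros.

Now integrate over the frozen variables with the probability density. The total length of the intervals integrates to one. The number of intervals having endpoints integrates to at most $\liminf_{h\to0}p_j(h)/h$, by Fatou's lemma. Summing over $j$ and both axes, Lemma 3(b) bounds the mean number of passages by $CNPt$. This bound covers all $n$-cages.

*Proof of the lower bound in (c).* Take $L=n+6$. Place a copy of $G$ on lattice sites between 2 and $n+3$ steps from the origin. Consider an open pair from Lemma 5. Condition on $A$, on the labels of the disks at the sites of $G$, and on the positions of all other disks.

The disks of $G$ are then independent and uniform in circles of radius $M/P$ about their sites. Indeed, disks at adjacent sites have a gap of at least $2M/P$, and no foreign disk fits in the patch. Every such placement is therefore allowed, and it keeps the pair open.

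Write the displacements from the sites collectively as $\xi/P$, and the velocities as $V$. Let $d$ be the degree of $D_*$. As $P\to\infty$, $P^dD$ converges uniformly on $|\xi|\le1$ to a positive multiple of $D_*(\xi)$. Since $G$ is weak, there are fixed balls $W_\pm$ in $|\xi|\le1$ on which $\pm D>0$ for large $P$.

The pairs $(\xi,V)$ with $\xi\in W_+$ and $\xi+V\in W_-$ have positive measure. Divide each such segment into $m$ steps, and put $s=1/m$. For almost every segment, $D$ has opposite signs at the ends of at least one step. The maps $(\xi,V)\mapsto(\xi+ksV,V)$ preserve volume. Hence the set

$$
\big\{\,|\xi|\le1,\ \ |\xi+sV|\le1,\ \ |V|\le2,\ \ D(\xi)D(\xi+sV)<0\,\big\}
$$

has measure at least $cs$. The conditional density of $(\xi,V)$ is bounded below on it. On average, at least $csN$ open pairs thus carry a cage that would uncage in a free flight of duration $s/P$.

It remains to exclude collisions during this flight. The disks of $G$ stay within $1/P$ of their sites, so they do not hit each other. They also keep a gap of at least $(M-1)/P\ge1/P$ from the initial positions of all other disks.

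The flight can therefore be interrupted only by a disk $j$ whose path length $\lambda_j$ in this time is at least $1/P$. Such a disk can affect at most $C(1+\lambda_j^2)$ open pairs. Stationarity and the Cauchy–Schwarz inequality give $\langle\lambda_j^2\rangle\le2(s/P)^2$. The mean number of affected pairs is at most

$$
C\sum_j(P^2+1)\langle\lambda_j^2\rangle\le CNs^2 .
$$

Each cage arises from a bounded number of pairs. Thus $\langle\Pi_G(s/P)\rangle\ge csN$ for all $s=1/m$ below some constant $s_0$. Since $\Pi_G$ is nondecreasing, the claim follows by taking the largest such $s\le\min(Pt,s_0)$. ∎

Let $\sigma_n$ be the fraction of the $n$-cages of the triangular lattice that are strong. The Proposition gives $0<\sigma_n<1$. For example, $\sigma_1=4/5$, since 3 of the 15 pairs of bonds at a site are collinear. The proof of Theorem 1 gives $\chi_n(t)\ge1-CPt$, and

$$
\sigma_n-C\,\frac{1+t}P\le\chi_n(t)\le1-c\qquad\text{for }t\ge1/P. \tag{9}
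$$

The caging parameter thus makes a first step on the time scale $1/P$. It then stays between two constants in $(0,1)$ until a time of order $P$. The share $\sigma_n$ carried by the strong cages can relax only in a second, slower step.

Intact cages could in principle be transported collectively. The next theorem bounds this motion as well.

**Theorem 2.** *Under (1), for every wave vector $q$,*

$$
1-F_q(t)\le C(1+|q|)\left[\frac{(1+t)^3}{P}\right]^{1/4}.
$$

*Proof.* We may assume $(1+t)^3\le P$. Let $L$ be the integer part of $[(1+t)P]^{1/4}$. Retain those $i$ for which two conditions hold:

- All disks initially within distance $3L$ of $i$ stay ordered up to time $t$.
- $LS_L^*(i)\le\delta_1$ at both times $0$ and $t$.

By Lemma 4, (8) and Markov's inequality, the mean fraction discarded is at most $C[L^2(1+t)+L^3]/P$.

For a retained disk, $H_L(i)$ is the same set throughout and has at least $3L^2$ members. A hexagonal patch is centrally symmetric. By Lemma 2, $x_i$ is therefore within $CLS_L^*(i)$ of the center of mass of $H_L(i)$ at both times.

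At each intermediate time, $H_L(i)$ is determined by the current positions, which are independent of the current velocities. Whenever it has at least $3L^2$ members, the conditional mean speed of its center of mass is at most $1/L$. Integrating in time and using (8) gives

$$
\frac1N\sum_i\big\langle\min(1,|x_i(t)-x_i(0)|)\big\rangle\le C\left[\frac tL+\frac{L^3}P+\frac{L^2(1+t)}P\right].
$$

Each term on the right is at most $C[(1+t)^3/P]^{1/4}$. The claim follows from $1-\cos(q\cdot x)\le(2+|q|)\min(1,|x|)$. ∎

### B. Gap between cages

Define the uncaging time $\tau_G$ as the time at which $\chi_G$ falls to $1-\alpha$, with $\tau_G=\infty$ if it never does. Here $\alpha>0$ is any fixed number below the constant $c$ of Theorem 1(c). For large $P$, Theorem 1 gives

$$
\frac cP\le\tau_{\rm weak}\le\frac CP,\qquad
\tau_{\rm strong}\ge cP,\qquad
\frac{\tau_{\rm strong}}{\tau_{\rm weak}}\ge cP^2. \tag{10}
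$$

By Lemma 3(a), the ratio diverges at least as $\langle\varepsilon\rangle^{-2}$ on approaching close packing.

The longest-lived cages in Ref. [3] have one caged disk and a bond between the two caging disks. They correspond to the $60^\circ$ pattern, which is strong. By (9), $\chi_n$ has already dropped at $t=1/P$ for every $n\ge3$. This proves a gap between these two families.

The number of caged disks is not the deciding property, however. By the Proposition, there are arbitrarily large cages that outlive the straight one-disk cage by a factor of at least $cP^2$. The $120^\circ$ cage is also strong, although its caging disks have no bond between them.

Strong cages persist even without thermal equilibrium.

**Theorem 3.** *Fix $n$, and let $N$ exceed a constant depending on $n$. Consider any piecewise smooth motion without overlap at excess area $\varepsilon$, with root-mean-square speed at most $v$. By time $t$, at most $CN(\varepsilon+vt\sqrt\varepsilon)$ of the $n$-cages have broken, or have a strong pattern and have uncaged.*

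*Proof.* Repeat the proof of Theorem 1(a,b) with the second bound of Lemma 4. ∎

This applies to every initial state, and to inelastic or driven disks.

## VI. Discussion and conclusion

Two mechanisms produce the gap. A weak cage sits within $O(1/P)$ of a singular position, so ordinary rattling carries it across. A strong cage needs a finite distortion, which costs a finite area by Lemma 1. The available excess area permits such distortions at only a fraction $O(1/P)$ of the disks at any instant.

The results have several limits.

- They are asymptotic in $P$, with constants that I have not optimized. At these pressures Lemma 1 forces local demixing into crystalline patches, as expected for this mixture [6]. The theorems do not describe the mixed fluid at packing fraction 0.8.
- Bonds are selected by distance, whereas Ref. [3] selects them from a list of collisions. The upper bounds on the number of uncaged strong cages also hold for any subfamily. The lower bound for weak cages refers to the distance rule.
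- The second relaxation time is bounded only from below, and its true growth may well be exponential in $P$ [5]. The exact height of the plateau in (9) is not determined.
- A singular pattern whose leading term $D_*$ is semidefinite would be neither strong nor weak. None exists for $n=1$, and I have not decided whether one exists for larger $n$. Equation (9) holds in either case.

In conclusion, the gap between cages is a theorem for this mixture near close packing, and it survives the thermodynamic limit. The two time scales are separated by a factor of at least $cP^2$. They are distinguished by the rigidity determinant at close packing, for cages of every size.
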